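# Gaussian Approximation of Large Frequency Tables, with Sharp Thresholds for the Number of Additional Counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A table of $N$ Poisson counts with means $\lambda_i\ge m$ is often analyzed as a Gaussian sequence with means $2\sqrt{\lambda_i}$. The two models are known to be equivalent in Le Cam's sense when $m\gg N$. Their rare/weak phase diagrams already agree in the known examples when $m\gg\log N$, and Donoho and Kipnis asked whether an equivalence of experiments explains this. We determine how many additional counts per cell either model needs in order to simulate the other.

The answer has its own phase diagram. For $m\ll N\ll m^{4/3}$ it is about $\sqrt N$. When $N$ is a power of $m$ between $m^{2k/3}$ and $m^{2(k+1)/3}$, $k\ge2$, it is asymptotic to $\alpha_km^{2/3}$, where $\alpha_2=1/2$, $\alpha_3=(2+\sqrt7)^{1/3}/2,\dots$ come from zeros of Hankel determinants. For larger $N$ it is of order $m^{2/3}\{\log N/\log(m/\log N)\}^{1/3}$. Below these thresholds the deficiency tends to one. The thresholds are universal: for any two one-parameter exponential families with equal Fisher information, they depend only on the difference in skewness. With a fraction $\delta$ of additional observations, the deficiency between two such families is $\exp\{-\Theta(n\delta^3\log(1/\delta))\}$.

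## 1. Introduction

### 1.1. Replacing a Large Table of Counts by Gaussian Data

Donoho and Kipnis [8] studied Higher Criticism for comparing two tables with $N$ categories. When the counts are much larger than $\log N$, their *High Counts Case*, they found the same phase transition as in a two-sample normal means model. They conjectured that the Poisson and normal experiments are asymptotically equivalent in this case, and that the equivalence forces equal phase diagrams.

Such a statement would cover every test, estimator and selection rule at once. However, the known equivalence for unrestricted rates needs counts much larger than $N$, rather than $\log N$. This paper describes the whole range in between. We measure the gap between the models by the number of additional observations that one needs in order to reproduce the other, in the spirit of Hodges and Lehmann [10].

### 1.2. Analysis Framework

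For experiments $\mathcal E=(P_\theta)$ and $\mathcal F=(Q_\theta)$, the deficiency is
$$d(\mathcal E,\mathcal F)=\inf_K\sup_\theta \mathrm{TV}(P_\theta K,Q_\theta),$$
where $K$ ranges over Markov kernels and $\mathrm{TV}\le1$. For losses in $[0,1]$, every risk attainable in $\mathcal F$ is attainable in $\mathcal E$ up to $d(\mathcal E,\mathcal F)$.

Let $\lambda\in[m,\infty)^N$ be unknown. At *exposure* $t>0$, consider the experiments with independent coordinates
$$\mathcal E_{\rm P}(t):\ X_i\sim \mathrm{Pois}(t\lambda_i),\qquad \mathcal E_{\rm G}(t):\ Y_i\sim\mathcal N(2\sqrt{t\lambda_i},1).$$
Two tables are covered by doubling $N$. Let $N\to\infty$. A *surplus* $\delta=\delta_N\ge0$ **succeeds** if both
$$d(\mathcal E_{\rm P}(1+\delta),\mathcal E_{\rm G}(1))\quad\text{and}\quad d(\mathcal E_{\rm G}(1+\delta),\mathcal E_{\rm P}(1))$$
tend to $0$. It **fails** if both tend to $1$. Both quantities are non-increasing in $\delta$. We write $\Delta=\delta m$ for the additional counts in a cell of mean $m$.

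### 1.3. Phase Diagram of the Gaussian Approximation

Define polynomials $a_j(v)$ and Hankel matrices $H_k(v)$ by
$$\sum_{j\ge0}a_j(v)\frac{w^j}{j!}=\exp\Big(\frac{vw^2}2+\frac{w^3}6\Big),\qquad H_k(v)=\big(a_{i+j}(v)\big)_{0\le i,j\le k}.$$
Let $v_k$ be the largest real zero of $\det H_k$, and put $\alpha_k=2^{-2/3}v_k$.

**Theorem 1.1 (Polynomial Counts Case).** *Let $N=m^{\nu+o(1)}$.*

*(i) Let $1<\nu<4/3$ and $\Delta=m^b$. The surplus succeeds if $b>\nu/2$ and fails if $b<\nu/2$.*

*(ii) Let $2k/3<\nu<2(k+1)/3$ for an integer $k\ge2$, and let $\Delta=\alpha m^{2/3}$. The surplus succeeds if $\alpha>\alpha_k$ and fails if $\alpha<\alpha_k$.*

No surplus is needed when $N=o(m)$, by [3, Theorem 4]. Beyond $\nu=4/3$ the exponent of the threshold stays at $2/3$, and its constant is a step function of $\nu$.

**Theorem 1.2 (High Counts Case).** *There are absolute constants $c,C>0$ with the following property. Suppose that $N\ge m^2$ and $m/\log N\to\infty$, and put*
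$$\delta^\star=\Big(\frac{\log N}{m\log(m/\log N)}\Big)^{1/3}.$$

*(i) Region of Success: every $\delta\ge C\delta^\star$ succeeds.*

*(ii) Region of Failure: every $\delta\le c\delta^\star$ fails.*

*If instead $m=O(\log N)$, then some fixed $\delta>0$ fails.*

The kernels that prove success act cell by cell and do not depend on any decision problem.

### 1.4. Equivalence of Phase Diagrams

For tables with unrestricted rates, these theorems settle the question of [8]. Equivalence without surplus is false once $N\ge m^{1+\epsilon}$. A vanishing surplus restores it if and only if $m/\log N\to\infty$. This is enough to transfer phase diagrams.

**Corollary 1.3.** *Let $m/\log N\to\infty$. For each $N$, take any decision problem on a subset of $[m,\infty)^N$ with loss in $[0,1]$. Let $R_{\rm P}(t)$ and $R_{\rm G}(t)$ be its minimax or Bayes risks at exposure $t$. If one of them converges pointwise to a function $R$, then the other converges to $R(t)$ at every continuity point $t$ of $R$.*

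In the rare/weak model of [8], the Gaussian means are perturbed by $\pm\sqrt{2r\log N}$, and exposure $t$ replaces $r$ by $tr$. The corollary therefore identifies the optimal Poisson and Gaussian phase boundaries for detection, classification and support recovery alike.

### 1.5. General Exponential Families

Let $(P_\theta)$ and $(Q_\theta)$ be one-parameter exponential families, smoothly indexed by the same parameter and with the same positive Fisher information. Assume that each natural statistic is either integer-valued with span one, or has a density that is bounded locally uniformly in $\theta$. Let $\Theta$ be a nondegenerate compact interval inside the common open parameter range.

Write $\gamma_P(\theta)$ and $\gamma_Q(\theta)$ for the skewness of the two scores, and set
$$\kappa(\theta)=\tfrac12\{\gamma_P(\theta)-\gamma_Q(\theta)\},\qquad \kappa=\max_\Theta|\kappa(\theta)|.$$
We show in Section 5.1 that $\kappa>0$ unless the families coincide up to an affine change of the statistic. For integers $n$ and $\Delta=\delta n$, let $e_n$ be the deficiency of $n+\Delta$ observations from $P_\theta$ relative to $n$ observations from $Q_\theta$, over $\Theta$.

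**Theorem 1.4 (Universality).** *Suppose that $\kappa>0$.*

*(i) There are $c,C,\delta_0>0$ such that, whenever $Cn^{-1/3}\le\delta\le\delta_0$,*
$$\exp\{-Cn\delta^3\log(1/\delta)\}\le e_n\le\exp\{-cn\delta^3\log(1/\delta)\}.$$

*(ii) For $N$ independent copies of these experiments, with parameter set $\Theta^N$, Theorem 1.1 holds with $n$ in place of $m$ and $v_k\kappa^{2/3}$ in place of $\alpha_k$.*

Examples include Bernoulli data with the arcsine transform and exponential data with the logarithm.

### 1.6. Earlier Work

Nussbaum [17] proved the equivalence of density estimation and white noise. Carter [5] treated multinomial tables. Brown, Carter, Low and Zhang [3] showed that an invertible randomized root transform of $\mathrm{Pois}(\lambda)$ is at squared Hellinger distance $O(1/\lambda)$ from $\mathcal N(2\sqrt\lambda,1)$. Brown and Zhang [4] and Ray and Schmidt-Hieber [19] obtained lower bounds by comparing Bayes risks, and Mammen [15] studied the best local Gaussian approximation of an exponential family. These works compare equal sample sizes.

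Le Cam [12] and Mammen [14] quantified the information in additional observations from the *same* family. Agreement of particular rare/weak boundaries across models is shown in [1, 7, 8, 11].

Our exponential upper bound starts from a signed kernel, a device that Lou, Bresler and Pananjady [13] used for reductions from Laplace, Erlang and uniform location models. Our lower bounds rest on the obstruction in Marcinkiewicz's theorem [16]; see [6, 9] for other quantitative forms of it. Localization by a pilot sample is standard [17]. We are not aware of an earlier determination of any of the thresholds above.

### 1.7. Structure of this paper

Section 2 explains the thresholds heuristically. Section 3 computes the first constants, and Section 4 discusses the scope of the results. Section 5 contains the proofs.

## 2. Where Does the Surplus Go?

On the root scale, a Poisson count has third cumulant about $-1/(2\sqrt m)$. A surplus $\delta$ lets us add noise of variance $\delta$, and this noise must cancel the skewness. Its higher cumulants should be negligible. The ideal noise thus has moment generating function $\exp\{\delta s^2/2+s^3/(12\sqrt m)\}$. By Marcinkiewicz's theorem no such distribution exists, so only finitely many of its moments can be matched.

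A table with $N$ cells can detect a discrepancy of size $N^{-1/2}$ per cell. Noise with variance $\delta$ and third moment of order $m^{-1/2}$ has fourth moment at least of order $1/(m\delta)=1/\Delta$. This is invisible when $\Delta\gg\sqrt N$, which gives Theorem 1.1(i).

When $\delta\asymp m^{-1/3}$, the ideal moment of order $j$ has size $m^{-j/6}$. All orders below $3\nu$ must then be matched. This is possible when $H_k$ is positive definite, which gives Theorem 1.1(ii).

For larger $\delta$, the number of moments that can be matched is of order $m\delta^3$. The first mismatch has size $\delta^{\Theta(m\delta^3)}$, which gives Theorem 1.2.

## 3. The First Thresholds

Direct evaluation of the determinants gives the following values.

| $k$ | range of $\nu$ | $\det H_k(v)$ | $\alpha_k$ |
|---|---|---|---|
| 2 | $(4/3,\,2)$ | $2v^3-1$ | $1/2$ |
| 3 | $(2,\,8/3)$ | $3(4v^6-8v^3-3)$ | $(2+\sqrt7)^{1/3}/2\approx0.834$ |
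| 4 | $(8/3,\,10/3)$ | $36v(8v^9-40v^6-45)$ | $\approx1.092$ |

For example, take $N=m^{3/2}$ cells of mean at least $m$. With $0.51\,m^{2/3}$ additional counts, the Poisson table asymptotically matches the Gaussian one in every bounded decision problem. With $0.49\,m^{2/3}$, there is a problem whose Bayes risk tends to $0$ for the Gaussian data and to $1$ for the counts.

## 4. Discussion

### 4.1. Fixed sample sizes

The success statements also hold for multinomial tables. Let $n\ge Nm$ be the total sample size. A Poisson sample with mean size $(1+\delta)n$ contains $n$ draws with probability tending to one, provided $\delta\sqrt n\to\infty$. Likewise, $(1+\delta)n$ draws contain a Poisson sample with mean size $n$. The condition $\delta\sqrt n\to\infty$ holds in all our regions of success.

### 4.2. What remains open

We do not determine the threshold constant at the breakpoints $\nu=2k/3$, nor the sharp constant in Theorem 1.2. Multiparameter families whose coordinates are not independent are also not covered.

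## 5. Proofs

### 5.1. Technical Lemmas

We work in the setting of Section 1.5. Constants $c,C>0$ may change from line to line. They depend only on the families, on $\Theta$, and on quantities declared fixed. Put $a=1+\delta$ and $n'=an$.

By sufficiency, we must convert the sum $S$ of $n'$ natural statistics of $P$ into the sum $T$ of $n$ natural statistics of $Q$. Let $p_\theta(S)$ and $q_\theta(T)$ be their densities with respect to Lebesgue or counting measure, written $dS$ and $dT$.

Fix a compact interval $\Theta_1$, slightly larger than $\Theta$ and containing it in its interior. Let $\xi=\xi(S)$ and $\eta=\eta(T)$ be the maximum likelihood estimates, extended linearly outside a neighborhood of $\Theta_1$. Both have derivative of order $1/n$ everywhere.

Except in Section 5.3, $\theta$ is the natural parameter of $P$, and $\omega(\theta)$, with $\omega'>0$, is that of $Q$. Let $\psi$ and $\tilde\psi$ be the cumulant functions. Equality of Fisher information reads
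$$\psi''(\theta)=\omega'(\theta)^2\,\tilde\psi''(\omega(\theta)).\tag{1}$$
Hence $\omega$ is analytic. Differentiating (1) gives $\kappa(\theta)=\omega''/(\omega'\sqrt{\psi''})$. If $\kappa=0$, then $\omega$ is affine, and by (1) the families coincide up to an affine map.

We use three standard facts. They hold for both families, uniformly over compact parameter sets.

- **(F1)** The characteristic function $\chi$ of one observation satisfies $|\chi(\tau)|\le e^{-c\tau^2}$ for $|\tau|\le\tau_0$, and $\int_{|\tau|>\tau_0}|\chi|^n\le Ce^{-cn}$. In the lattice case, integrals run over $[-\pi,\pi]$.
- **(F2)** For every $J$, the density (or rescaled mass function) of the standardized sum of $n$ observations is $\phi(s)\sum_{j<J}n^{-j/2}\pi_j(s)+O(n^{-J/2})$, uniformly in $s$. The Edgeworth polynomial $\pi_j$ has degree at most $3j$, and its term of degree $3j$ is $(\gamma s^3/6)^j/j!$. See [18, Ch. VII] and [2, §§19, 22]; the remainder is controlled by moments and (F1). In particular, $p_\xi(S)\asymp q_\eta(T)\asymp n^{-1/2}$.
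- **(F3)** $\Pr_\theta(|\xi-\theta|>r)\le2e^{-cnr^2}$ for small $r$, by Chernoff's bound.

**Lemma 5.1.** *The order-$k$ Hankel matrix of the moments generated by $\exp(\alpha w^2/2+\kappa_0w^3/6)$ is positive definite if $\alpha>v_k|\kappa_0|^{2/3}$. It is not positive semidefinite if $\alpha<v_k|\kappa_0|^{2/3}$.*

*Proof.* The case $\kappa_0=0$ is Gaussian. Otherwise, rescale $w$ so that $\kappa_0=1$. Let $L_v$ be the linear functional with moments $a_j(v)$. For a polynomial $\pi$, a standard normal $Z$ and $s>0$,
$$L_{v+s}(\pi^2)=\mathbb E\,L_v\big(\pi(\cdot+\sqrt sZ)^2\big).$$
Suppose that $H_k(v)$ is semidefinite, $\pi\ne0$ and $\deg\pi\le k$. Then $t\mapsto L_v(\pi(\cdot+t)^2)$ is a nonnegative polynomial with positive leading coefficient. So $H_k(v+s)$ is definite.

The set of $v$ for which $H_k(v)$ is semidefinite is closed and excludes $v<0$. It contains large $v$, since the rescaled moments tend to Gaussian ones. It is therefore a half-line, and $H_k$ is singular at its endpoint and definite beyond it. The endpoint is $v_k$. ∎

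**Lemma 5.2.** *Let $\mathcal C$ be a compact set of vectors $\mu=(\mu_1,\dots,\mu_{2k+1})$ for which $(\mu_{i+j})_{0\le i,j\le k}$ is positive definite, where $\mu_0=1$. There are finitely many $C_c^\infty$ probability densities, and mixing weights that are smooth in $\mu$ near $\mathcal C$, such that the mixture has moments $\mu$.*

*Proof.* Vectors with a positive definite Hankel matrix form an open set. By Gaussian quadrature, each is the moment vector of a finitely supported law. So each is a limit of moment vectors of $C_c^\infty$ densities, and each lies in the interior of a simplex with such vertices. Combine the barycentric coordinates by a smooth partition of unity. ∎

**Lemma 5.3.** *If $d(\mathcal E,\mathcal F)=\varepsilon$, then the $N$-fold product experiments, with parameter set $\Theta^N$, have deficiency at least $1-3e^{-N\varepsilon^2/25}$.*

*Proof.* By the randomization criterion [20, Ch. 6], there are a finitely supported prior, a finite action set and a loss in $[0,1]$ whose Bayes risks satisfy $R_{\mathcal E}-R_{\mathcal F}\ge\varepsilon/2$. Draw $N$ parameters independently from this prior, and put $t=\varepsilon/7$.

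In the product of $\mathcal F$, the coordinatewise Bayes rule has average loss at most $R_{\mathcal F}+t$, except with probability $e^{-2Nt^2}$, by Hoeffding's inequality.

In the product of $\mathcal E$, take any rule and condition on the data and the actions. The losses are then independent. Their means are at least the optimal posterior risks, which are i.i.d. with mean $R_{\mathcal E}$. So the average loss is at least $R_{\mathcal E}-2t>R_{\mathcal F}+t$, except with probability $2e^{-2Nt^2}$.

Now use as loss the indicator that the average loss exceeds $R_{\mathcal F}+t$. ∎

### 5.2. Region of Failure

Fix an interior point $\theta_0\in\Theta$ with $\kappa_0=\kappa(\theta_0)\ne0$. After affine changes, $\theta_0=\omega(0)=0$, and both natural statistics have mean $0$ and variance $1$ there. Then $\omega'(0)=1$ and $\omega''(0)=\kappa_0$. Define
$$\Psi(s)=a\psi(-s/a)+\tilde\psi\big(\omega(-s/a)+s\big)-\tilde\psi\big(\omega(-s/a)\big),\qquad \mathcal M(s)=e^{n\Psi(s/\sqrt n)}.$$
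The function $\Psi$ is analytic in $(s,\delta)$ near zero. Using $\gamma_P-\gamma_Q=2\kappa_0$, its expansion is
$$\Psi(s)=\frac{\delta}{2a}s^2+\frac{\kappa_0+O(\delta)}6s^3+O(s^4).\tag{2}$$
For a finite sum $f(x)=\sum_j b_je^{i\tau_jx}$, put $\mathcal Lf=\sum_j b_j\mathcal M(i\tau_j)$ and $\|f\|=\sum_j|b_j|$.

**Lemma 5.4.** *Suppose that a kernel maps $S$ to $\tilde T$ with total variation error at most $\varepsilon$ on $\Theta$, where $e^{-cn}\le\varepsilon\le1$. Let $W=(\tilde T-S/a)/\sqrt n$. If all $|\tau_j|\le R\le\bar R\le c\sqrt n$, then*
$$|\mathbb E_0f(W)-\mathcal Lf|\le2\|f\|\,\varepsilon^{1-R/\bar R}e^{C\bar R^2}.$$

*Proof.* Fix real $\tau$ with $|\tau|\le R$. For complex $z$ with $|z|\le c\sqrt n$, let
$$F(z)=\int\mathbb E\big[e^{i\tau\tilde T/\sqrt n}\mid S\big]\,p_{z/\sqrt n}(S)\,dS-\int e^{i\tau T/\sqrt n}q_{z/\sqrt n}(T)\,dT.$$
This function is holomorphic, and $|F|\le2\varepsilon$ on the real axis. The complex density $p_\theta$ has $L^1$ norm $\exp\{n'(\psi(\operatorname{Re}\theta)-\operatorname{Re}\psi(\theta))\}$, and similarly for $q_\theta$. Hence $|F(z)|\le2e^{C(\operatorname{Im}z)^2}$.

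Consider $F(z)e^{-z^2}$ on the rectangles $|\operatorname{Re}z|\le c\sqrt n$, $0\le\pm\operatorname{Im}z\le\bar R$. Its modulus is at most $2e^{C\bar R^2}$ on the far side. It is at most $2\varepsilon$ on the other three sides, provided the constants $c$ in the statement are small enough. Apply the maximum principle to its log-modulus minus a linear function of $\operatorname{Im}z$. This gives
$$|F(-i\tau/a)|\le2\varepsilon^{1-R/\bar R}e^{C\bar R^2}.$$
Finally, absorbing $e^{-i\tau S/(a\sqrt n)}$ into the density of $S$ shows that
$$\mathbb E_0e^{i\tau W}-\mathcal M(i\tau)=\mathbb E_0\big[e^{-i\tau S/(a\sqrt n)}\big]\,F(-i\tau/a).\qquad∎$$

**Proposition 5.5.**

*(a) If $\Delta\sim n^b$ with $1/2<b<2/3$, then $e_n\ge n^{-b-o(1)}$.*

*(b) If $k\ge2$ and $\Delta\sim\alpha n^{2/3}$ with $\alpha<v_k\kappa^{2/3}$, then $e_n\ge n^{-k/3-o(1)}$.*

*(c) The lower bound in Theorem 1.4(i) holds.*

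*Proof.* In each case we bound from below the number $\varepsilon$ in Lemma 5.4, for an arbitrary kernel. The bounds exceed $e^{-cn}$, so they apply to $e_n$.

*(a)* By (2), for $|\tau|\le4$,
$$\mathcal M(i\tau)=1+\frac{\delta(i\tau)^2}2+\frac{\kappa_0(i\tau)^3}{6\sqrt n}+O(\delta^2).$$
So $\mathcal L\sin^2=O(\delta)$, $\mathcal L\sin^3=\kappa_0n^{-1/2}+O(\delta^2)$ and $\mathcal L\sin^4=O(\delta^2)$.

Fix $\bar R>4$, and suppose that $\varepsilon^{1-4/\bar R}=o(1/(n\delta))$ along a subsequence. Since $\delta^3=o(1/n)$, Lemma 5.4 gives
$$\mathbb E_0\sin^2W=O(\delta),\qquad\mathbb E_0\sin^3W\sim\kappa_0n^{-1/2},\qquad\mathbb E_0\sin^4W=o(1/(n\delta)).$$
This contradicts the Cauchy–Schwarz inequality. As $\bar R$ is arbitrary, (a) follows.

*(b)* Choose $\theta_0$ with $\alpha<v_k|\kappa_0|^{2/3}$, and put $h=n^{-1/6}$. By (2), $\mathcal M(s/h)\to\exp(\alpha s^2/2+\kappa_0s^3/6)$ locally uniformly in $\mathbb C$. The number $\mathcal L[(h^{-1}\sin x)^l]$ is the $l$-th central difference quotient of $s\mapsto\mathcal M(s/h)$ at zero, with step $ih$. It therefore converges to the $l$-th moment generated by the limit.

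By Lemma 5.1, there is a real polynomial $\pi$ of degree at most $k$ such that $f=\pi(h^{-1}\sin x)^2$ has $\mathcal Lf\le-c$ for large $n$. But $f\ge0$, its frequencies are at most $2k$, and $\|f\|\le Ch^{-2k}$. Lemma 5.4 gives $\varepsilon^{1-2k/\bar R}\ge c_{\bar R}\,h^{2k}$ for every fixed $\bar R>2k$.

*(c)* Put $M=n\delta^3$ and $\mathcal M_1(s)=\mathcal M(\delta\sqrt n\,s)$. On bounded sets,
$$\log\mathcal M_1(s)=M\{s^2/2+\kappa_0s^3/6+O(\delta)\}.$$
Take $s_1=-2/\kappa_0$ and $s_2=-1/\kappa_0$. The cubic is strictly concave between $2s_1$ and $2s_2$. Set $x_i=(-1)^i\mathcal M_1(2s_i)^{-1/2}$. For large $M$ and small $\delta$,
$$\sum_{i,i'}x_ix_{i'}\mathcal M_1(s_i+s_{i'})\le2-2e^{cM}\le-1,\qquad|x_i|\le e^{CM}.\tag{3}$$

We now replace the real exponentials implicit in (3) by bounded ones. Let $\Lambda_0,\dots,\Lambda_J$ be the Lagrange polynomials for the nodes $\zeta_j=\sqrt{-1}\,j\sqrt\delta/J$. Put
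$$g(x)=\sum_{i=1}^2\sum_{j=0}^Jx_i\Lambda_j(s_i)\,e^{\delta\sqrt n\,\zeta_jx}.$$
Then $\mathcal L|g|^2$ is the quadratic form in (3), with $\mathcal M_1(s+t)$ replaced by its polynomial interpolant on the grid $(\zeta_j,\bar\zeta_{j'})$.

Apply Hermite's remainder formula on circles of fixed radius $10(1+|s_1|)$, where $|\mathcal M_1(s+t)|\le e^{CM}$. The interpolation error is at most $e^{CM}2^{-J}$. So $\mathcal L|g|^2\le-1/2$ for some $J\le CM$.

The frequencies of $|g|^2$ are at most $\sqrt M$. Moreover,
$$\sum_j|\Lambda_j(s_i)|\le\Big(\frac{CJ}{\sqrt\delta}\Big)^J\sum_j\frac1{j!(J-j)!}\le\Big(\frac{C}{\sqrt\delta}\Big)^J.$$
Lemma 5.4 with $R=\sqrt M$ and $\bar R=2R$ gives $1/2\le\varepsilon^{1/2}e^{CM}(C/\delta)^J$. Hence $\varepsilon\ge\exp\{-CM\log(1/\delta)\}$. ∎

### 5.3. Region of Success: Polynomial Accuracy

**Proposition 5.6.** *There are kernels whose error in Hellinger distance, uniformly on $\Theta$, is at most*

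*(a) $C/\Delta$, if $n^{1/2}\le\Delta\le n^{2/3}$;*

*(b) $Cn^{-(k+1)/3}$, if $k\ge2$ and $\Delta\sim\alpha n^{2/3}$ with $\alpha>v_k\kappa^{2/3}$.*

*Proof.* Reparametrize so that the Fisher information is $1$. Put $x=\sqrt n\,\xi$, $y=\sqrt n\,\eta$, $h=n^{-1/6}$ and $\delta=\alpha_nh^2$, where $\alpha_n$ is bounded. Below, $J$ can be taken as large as we wish.

Let $\nu_P$ be Lebesgue measure in the continuous case. In the lattice case, let it give mass $x'(S)$ to each point $x(S)$. Define $\nu_Q$ likewise. The lattice spacing is of order $n^{-1/2}$. So Poisson summation shows that
$$\int G\,d\nu_P=\int G\,dx+O(n^{-J})\tag{4}$$
for smooth $G$ supported in an interval of bounded length near $\sqrt n\,\Theta_1$, with $\|G^{(j)}\|_\infty\le C_jn^{C+j/3}$. The same holds for $\nu_Q$.

*Step 1: expansions.* Write $x=\sqrt n\,\theta+z$ and $w=hz$. If $\sigma$ is the standard deviation of one observation, its mean has first two derivatives $\sigma$ and $\gamma_P\sigma/2$ in $\theta$. The standardized sum is therefore
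$$s=\sqrt a\,\{z+\gamma_Ph^3z^2/4+\cdots\}.$$
Consequently $hs$, $s^2-z^2$ and $ds/dz$ are power series in $(h,w)$. At $h=0$ they equal $w$, $\alpha_nw^2+\gamma_Pw^3/2$ and $1$.

By (F2), the $\nu_P$-density of $x$ is $f_P(z)+O(n^{-J})$ for $|z|\le2\log n$. Here $f_P$ is a sufficiently long truncation of $\phi(z)F_P(h,w;\theta)$, and $F_P$ is a formal power series in $(h,w)$ with coefficients smooth in $\theta$. Define $f_Q$ and $F_Q$ likewise. Then
$$F_P(0,w)=e^{-\alpha_nw^2/2-\gamma_Pw^3/12},\qquad F_Q(0,w)=e^{-\gamma_Qw^3/12}.\tag{5}$$
Both $\phi F_P$ and $\phi F_Q$ integrate to $1$ term by term in $h$, as the Edgeworth series does. The first-order terms are
$$f_P=\phi\Big\{1-\frac\delta2(z^2-1)-\frac{\gamma_Pz^3}{12\sqrt n}+\cdots\Big\},\qquad f_Q=\phi\Big\{1-\frac{\gamma_Qz^3}{12\sqrt n}+\cdots\Big\}.\tag{6}$$
The omitted terms are polynomials in $z$ multiplied by $\delta^in^{-j/2}$, $i+j\ge2$.

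*Step 2: adding noise.* Let $g(t\mid\theta)$, $\theta\in\Theta_1$, be smooth probability densities supported in $[-C,C]$, with moments $M_l(\theta)$. They will be mixtures, with weights smooth in $\theta$, of fixed bumps at scales of at least $n^{-1/4}$.

Given $x$ with $\xi\in\Theta_1$, draw $y$ from the $\nu_Q$-density proportional to $g(y-x\mid\xi)$. For other $x$ the output is arbitrary. By (4), the normalizing constant is $1+O(n^{-J})$. Again by (4), the output density at $y=\sqrt n\,\theta+z$, $|z|\le\log n$, is $\tilde f(z)+O(n^{-J})$, where
$$\tilde f(z)=\int f_P(z-t)\,g\big(t\mid\theta+(z-t)/\sqrt n\big)\,dt.$$
Taylor expansion in the two occurrences of $z-t$ gives
$$\tilde f(z)=\sum_{l<L}\frac{(-\partial_z)^l}{l!}\Big[M_l\big(\theta+z/\sqrt n\big)f_P(z)\Big]+O\big(\Gamma_L\,\phi(z)e^{C|z|}\big),\tag{7}$$
where $\Gamma_L=\int|t|^L\max_{j\le L}\sup_\theta|\partial_\theta^jg(t\mid\theta)|\,dt$.

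Suppose that $|\tilde f-f_Q|\le C\varepsilon\,\phi e^{C|z|}$ on $|z|\le\log n$, for some $\varepsilon\ge n^{-C}$. On this window $f_Q\ge\phi/2$, so $(\sqrt{\tilde f}-\sqrt{f_Q})^2\le C\varepsilon^2\phi e^{2C|z|}$. Outside it, both laws have mass $O(n^{-J})$ by (F3). The Hellinger error is then $O(\varepsilon)$.

*Step 3: proof of (a).* Put $p=n\delta^3/8\le1/8$. Use Lemma 5.2 with $k=1$ to form a mixture of two components:

- with weight $p$, scale $2/(\delta\sqrt n)$ and rescaled moments $(0,1,\kappa(\theta))$;
- with weight $1-p$, scale $\sqrt\delta$ and rescaled moments $\big(\kappa(\theta)/\sqrt{n\delta},\,1,\,0\big)/\{2(1-p)\}$.

Then $M_1=\kappa(\theta)/(2\sqrt n)$, $M_2=\delta$, $M_3=\kappa(\theta)/\sqrt n$ and $\Gamma_4=O(1/(n\delta))$. In (7), with $L=4$, the terms $l=1,2,3$ contribute
$$\phi(z)\Big\{\frac\delta2(z^2-1)+\frac{\kappa(\theta)z^3}{6\sqrt n}+O(\delta^2e^{C|z|})\Big\}.$$
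By (6), this is $f_Q-f_P$ to the same accuracy. Since $\delta^2\le1/(n\delta)$, we may take $\varepsilon=1/\Delta$.

*Step 4: proof of (b).* We seek $M_l=h^l\mu_l(\theta,h)$. The operator $-h\partial_z$ acts on the factor multiplying $\phi$ as $w-h^2\partial_w$. The formal version of $\tilde f=f_Q$ is therefore
$$\sum_{l\ge0}\frac{(w-h^2\partial_w)^l}{l!}\big[\mu_l(\theta+h^2w,h)\,F_P\big]=F_Q.\tag{8}$$
The left side is linear in $\mu=\sum_l\mu_lw^l/l!$ and commutes with multiplication by $h$. Modulo $h$, it is multiplication by the invertible series $F_P(0,w)$. So (8) can be solved uniquely, order by order in $h$, with coefficients smooth in $\theta$. By (5),
$$\sum_l\mu_l(\theta,0)\frac{w^l}{l!}=\exp\Big\{\frac{\alpha_nw^2}2+\frac{\kappa(\theta)w^3}6\Big\}.$$

Also $\mu_0=1$. To see this, multiply (8) by $\phi(z)$ and integrate term by term. The terms with $l\ge1$ are derivatives and vanish. Hence $\int\{\mu_0(\theta+h^3z,h)-1\}\phi F_P\,dz=0$, so $\mu_0-1$ has no lowest-order term.

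Keep $\mu_1,\dots,\mu_{2k+1}$, each truncated at order $h^{2k+1}$. If $\Theta_1$ is close enough to $\Theta$, Lemma 5.1 shows that their Hankel matrix is uniformly positive definite for large $n$. Lemma 5.2 supplies densities with these moments, which we rescale by $h$.

The operator $w-h^2\partial_w$ raises the total degree in $(h,w)$ by one. So the truncation changes (8) only in total degree at least $2k+2$. Also $\Gamma_{2k+2}=O(h^{2k+2})$. By (7), we may take $\varepsilon=h^{2k+2}=n^{-(k+1)/3}$. ∎

### 5.4. Region of Success: Exponential Accuracy

**Proposition 5.7.** *The upper bound in Theorem 1.4(i) holds.*

*Proof.* We construct a signed kernel and then make it positive. Deleting its negative part would give only the bound $e^{-cn\delta^3}$. To gain the logarithm, we remove the tails by subtracting a finite difference of high order.

Let $M=n\delta^3$, and set
$$V=c_0^2\sqrt\delta,\qquad\rho=c_0^3\delta,\qquad u_0=c_1\delta^2,\qquad k=\lfloor c_2M\rfloor,\qquad u=\eta-\xi.$$
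The small constants $c_0,c_1,c_2$ are chosen in this order. We then take $M$ large and $\delta$ small. Call a quantity *negligible* if it is $O(n^Ce^{-cn\delta^2})$. Since $n=M/\delta^3$, such a quantity is also $O(e^{-cM/\delta})$.

*Step 1: a signed kernel.* For $\xi\in\Theta_1$, define the real function
$$K_0(S,T)=\frac1{2\pi i}\int_{\xi-iV}^{\xi+iV}\frac{q_\theta(T)}{p_\theta(S)}\,d\theta.$$
Put $K=K_0\mathbf 1\{|u|\le\rho\}$ for such $S$, and $K=0$ for other $S$.

We have $1/p_{\xi+i\tau}(S)=\chi_\xi(\tau)^{n'}e^{-i\tau S}/p_\xi(S)$, and $\int q_\theta\,dT=1$ for complex $\theta$. Fourier inversion and (F1) show that $\int K_0\,dT-1$ is negligible.

By (1), for $|\tau|\le V$,
$$|q_{\xi+i\tau}(T)|=q_t(T)\,e^{n\{\psi''(\xi)\tau^2/2+O(\tau^4)\}},\qquad|\chi_\xi(\tau)|^{n'}=e^{-n'\{\psi''(\xi)\tau^2/2+O(\tau^4)\}},$$
where $t=\xi+O(\tau^2)$ is real. So for small $c_0$ the integrand is at most $C\sqrt n\,q_t(T)$ in modulus, with $|t-\xi|\le\rho/2$. By (F3), $\int|K_0-K|\,dT$ is negligible.

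Let $D_P$ and $D_Q$ be the Kullback–Leibler divergences within each family, continued analytically in the second argument. The integrand equals $\{q_\eta(T)/p_\xi(S)\}e^{\Phi(\theta)}$, where the prefactor is of order $1$ and
$$\Phi(\theta)=n'D_P(\xi,\theta)-nD_Q(\eta,\theta).$$
By (1), $\Phi''(\theta)=n\{\delta\psi''(\theta)+O(|\theta-\eta|)\}$. The third and fourth derivatives are $O(n)$. Hence, when $\xi,\eta,t$ lie in a real interval of length $5\rho$,
$$\Phi''(t)\asymp n\delta,\qquad|\Phi(t)|\le Cn\rho^2,\qquad\operatorname{Re}\Phi(t+i\tau)\le\Phi(t)-cn\delta\tau^2\quad(|\tau|\le V).\tag{9}$$
These constants do not depend on $c_0$. Since $\rho^2=c_0^2\,\delta V^2$, the integrand is negligible at height $\pm V$. We may thus move the contour to any such line $\operatorname{Re}\theta=t$ at negligible cost.

*Step 2: $K$ has the right output.* Fix $\theta_0\in\Theta$. We show that
$$\int\Big|\int p_{\theta_0}(S)K(S,T)\,dS-q_{\theta_0}(T)\Big|\,dT\quad\text{is negligible.}\tag{10}$$
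Choose $S_\pm$, integers in the lattice case, with $t_\pm:=\xi(S_\pm)=\theta_0\pm\rho/2+O(1/n)$. By (F3) and Step 1, we may restrict to $S_-\le S<S_+$ and $|\eta-\theta_0|\le2\rho$, and replace $K$ by $K_0$. This range of $T$ has measure $O(n)$, so a pointwise bound suffices.

Move all contours to $\operatorname{Re}\theta=t_+$. The ratio $L_\theta(S)=p_{\theta_0}(S)/p_\theta(S)$ is an exponential function of $S$, and
$$\int_{[S_-,S_+)}L_\theta(S)\,dS=\frac{L_\theta(S_-)-L_\theta(S_+)}{\theta-\theta_0}.$$
In the lattice case the denominator is $1-e^{\theta_0-\theta}$.

For the term with $S_-$, move the contour to $\operatorname{Re}\theta=t_-$. The residue at $\theta_0$ is exactly $q_{\theta_0}(T)$, and the horizontal pieces are negligible. The two remaining integrals pass through $\xi(S_\pm)$, where the corresponding $\Phi$ is at most $0$. By (9), they are bounded by $n^Cp_{\theta_0}(S_\pm)\le n^Ce^{-cn\rho^2}$. This proves (10).

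*Step 3: pointwise bounds.* Put $\sigma=\sqrt{n\delta}$. For $\xi\in\Theta_1$ we claim that
$$|K|\le C\sigma^{-1}e^{-cM|u|/u_0}\quad(|u|>u_0),\qquad K\ge c\sigma^{-1}e^{-CM(u/u_0)^2}\quad(|u|\le u_0).\tag{11}$$
Note that $-Cnu^2\le\Phi(\xi)\le0$, and that $\Phi'(\xi)$ has the sign and the order of $nu$.

For $u_0<|u|\le\rho$, use the line $t=\xi-c'\delta\operatorname{sgn}u$ with $c'$ small. Then $\Phi(t)\le-cn\delta|u|$, and (9) gives the first bound. The negligible error is absorbed because $|u|\le\rho$.

For $|u|\le u_0$ and small $c_1$, the function $\Phi'$ has a real zero $t$ with $|t-\xi|\le C|u|/\delta\le\rho$. There $\Phi(t)\ge-Cnu^2/\delta$. Replacing $\Phi(t+i\tau)-\Phi(t)$ by its quadratic term changes the integral of its exponential by at most
$$C\int n|\tau|^3e^{-cn\delta\tau^2}\,d\tau=O(\sigma^{-1}M^{-1/2}).$$
The Gaussian integral is of order $\sigma^{-1}$. This gives the second bound for large $M$.

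*Step 4: making the kernel positive.* Let $\ell=\lceil1/\delta\rceil$, and define the commuting shifts
$$(Af)(S,T)=f(S-\ell,T),\qquad(Bf)(S,T)=f(S,T+\ell).$$
Each evaluates $f$ at a point where $u$ is larger by an amount of order $\ell/n\asymp u_0/M$. Put
$$R=K\mathbf 1\{u>u_0\},\qquad U=\mathbf 1\{u>0\}\sum_{i,j\ge0}\binom{i+k-1}{k-1}A^iB^jR,\qquad E_+=(1-A)^k(1-B)U.$$
The sum is finite at each point, and it inverts $(1-A)^k(1-B)$. The shifts only increase $u$, so $E_+=R$ wherever $u>0$. Also $E_+=0$ wherever $u<-C(k+1)u_0/M$, and $\int E_+\,dT=0$ because of the factor $1-B$.

By (11), $|R|\le C\sigma^{-1}e^{-cM}e^{-cMu/u_0}$. Grouping the terms with $i+j=J$ gives
$$|U|\le C\sigma^{-1}e^{-cM}\sum_{J\ge0}\binom{J+k}ke^{-cJ}\le C^{k+1}\sigma^{-1}e^{-cM}.$$
These constants do not depend on $c_2$. For small $c_2$, both $|U|$ and $|E_+|\le2^{k+1}\sup|U|$ are therefore at most $C\sigma^{-1}e^{-c_3M}$, where $c_3>0$ does not depend on $c_2$.

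Construct $E_-$ in the same way from $K\mathbf 1\{u<-u_0\}$, using $A^{-1}$ and $B^{-1}$. Set
$$\tilde K=K-E_+-E_-.$$
Let $\xi\in\Theta_1$. Then $\tilde K=0$ for $|u|>u_0$. For $|u|\le u_0$, the kernel $\tilde K$ differs from $K$ only where $|u|\le Cc_2u_0$. There (11) gives $K\ge c\sigma^{-1}e^{-Cc_2^2M}$, which exceeds $|E_+|+|E_-|$ for small $c_2$ and large $M$. Hence $\tilde K\ge0$. Its mass $\int\tilde K\,dT=\int K\,dT$ differs negligibly from $1$.

*Step 5: the correction is invisible.* The function $U$ is bounded, and its support has measure $O(n^2)$. Moving the factor $(1-A)^k$ onto $p_\theta$ gives
$$\int\Big|\int p_\theta E_+\,dS\Big|\,dT\le Cn^2\big\|(1-A^{-1})^kp_\theta\big\|_\infty.$$
By Fourier inversion and (F1),
$$\big\|(1-A^{-1})^kp_\theta\big\|_\infty\le\int\min(\ell|\tau|,2)^k|\chi_\theta(\tau)|^{n'}d\tau\le C\Big(\frac{C\ell^2k}n\Big)^{k/2}+C2^ke^{-cn}.$$
Here $\ell^2k/n\le C\delta$, and the last term is negligible. The same bounds hold for $E_-$.

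Normalize $\tilde K$ for $\xi\in\Theta_1$, and let the output be arbitrary otherwise. By (F3), both changes have negligible effect. Together with (10), this yields
$$e_n\le Cn^2(C\delta)^{k/2}+Ce^{-cM/\delta}.$$
Since $n=M/\delta^3$ and $k=\lfloor c_2M\rfloor$, the right side is at most $\exp\{-cM\log(1/\delta)\}$ for large $M$ and small $\delta$. ∎

### 5.5. Proof of Theorem 1.4

Part (i) is Proposition 5.5(c) together with Proposition 5.7.

For (ii), monotonicity in $\Delta$ lets us assume $1/2<b<2/3$ in the first regime. Squared Hellinger distances are subadditive over products, so Proposition 5.6 gives success whenever $N/\Delta^2\to0$ or $Nn^{-2(k+1)/3}\to0$, respectively. Below the thresholds, Proposition 5.5(a) and (b) give $Ne_n^2\to\infty$, and Lemma 5.3 gives failure. The assumptions are symmetric in $P$ and $Q$, so both directions are covered. ∎

### 5.6. Proofs of Theorems 1.1 and 1.2 and Corollary 1.3

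Take the families $\mathrm{Pois}(\theta)$ and $\mathcal N(2\sqrt\theta,1)$, in either order, with $\Theta=[1,5]$. Both have Fisher information $1/\theta$. Their skewnesses are $\theta^{-1/2}$ and $0$, so $\kappa=1/2$ and $v_k\kappa^{2/3}=\alpha_k$. A sample of size $n$ is equivalent to one cell with $\lambda=n\theta$.

*Failure.* Restrict $\lambda$ to $[n,5n]^N$ with $n=\lceil m\rceil$, and round the surplus up to an integer. The failure statements of Theorem 1.1 follow from Theorem 1.4(ii).

For Theorem 1.2, note that
$$m\,\delta^{\star3}\log(1/\delta^\star)\sim\tfrac13\log N.\tag{12}$$
By Theorem 1.4(i) and monotonicity, at $\delta=c\delta^\star$ we have $e_n\ge\min(m^{-C_1},N^{-1/4})$, once $c$ is small. Here $C_1$ is an absolute constant.

If $N\ge m^{4C_1}$, Lemma 5.3 gives failure. If $m^2\le N\le m^{4C_1}$, then $\delta^\star\le Cm^{-1/3}$, so $\Delta\le m^{2/3}/4$ for small $c$. Proposition 5.5(b) with $k=2$ gives $e_n\ge m^{-2/3-o(1)}$, and Lemma 5.3 applies again.

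If $m\le A\log N$, take $n=\lceil A\log N\rceil$ instead. For a small fixed $\delta$, Theorem 1.4(i) gives $e_n\ge N^{-1/4}$, and Lemma 5.3 gives failure.

*Success.* By monotonicity, we may take $1/2<b<2/3$ in Theorem 1.1(i) and $\delta=C\delta^\star$ in Theorem 1.2. Fix a small $\epsilon>0$.

Split each cell into independent parts of exposures $\epsilon\delta$ and $1+(1-\epsilon)\delta$. This is done by thinning in the Poisson model, and by a Brownian bridge in the Gaussian model. The first part gives an estimate $\hat\lambda_i\in[\lambda_i/2,2\lambda_i]$, except with probability $2e^{-c\epsilon\delta m}$. In all cases $\delta m/\log N\to\infty$, so all these estimates are accurate with probability tending to one.

On this event, $n_i=\max(\lfloor m\rfloor,\lfloor\hat\lambda_i/2\rfloor)$ satisfies $\lambda_i/n_i\in[1,5]$. Condition on the first parts. In cell $i$, the second part supplies $n_i+\Delta_i$ observations at $\theta=\lambda_i/n_i$, for any integer $\Delta_i\le(1-\epsilon)\delta n_i$. Converting them into $n_i$ observations of the other family produces the target cell, whose law does not depend on $n_i$. We choose $\Delta_i$ as follows.

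- For Theorem 1.1(i), take $\Delta_i=\lfloor\min\{(1-\epsilon)\delta n_i,\,n_i^{2/3}\}\rfloor$. Proposition 5.6(a) gives Hellinger error $O(m^{-b})$ per cell.
- For Theorem 1.1(ii), take $\Delta_i=\lfloor\alpha'n_i^{2/3}\rfloor$ with $\alpha_k<\alpha'<(1-\epsilon)\alpha$. Proposition 5.6(b) gives Hellinger error $O(m^{-(k+1)/3})$ per cell.
- For Theorem 1.2, take $\Delta_i=\lfloor\delta n_i/2\rfloor$. Since $N\ge m^2$, we have $m\delta^{\star3}\ge2$, so Theorem 1.4(i) applies when $C$ is large. By (12), the total variation error per cell is at most $N^{-2}$.

In each case the error for the whole table tends to zero.

*Corollary 1.3.* Apply Theorem 1.2 with $tm$ in place of $m$, adding dummy cells if $N<(tm)^2$. Since $\delta^\star\to0$, every fixed $\delta>0$ succeeds. Therefore
$$R_{\rm G}((1+\delta)t)-o(1)\le R_{\rm P}(t)\le R_{\rm G}(t/(1+\delta))+o(1),$$
and the same holds with the models exchanged. Let $N\to\infty$ and then $\delta\downarrow0$. ∎
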